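# A short proof of the Berestycki–Zilio classification theorem for competing predators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Zilio proved that a diffusive system of one prey and $N$ competing groups of predators has only constant steady states if the competition is weak, uniformly in $N$, or if $N$ is large, uniformly in the competition. We give a short direct proof. It treats both regimes with the same two inequalities, and it uses no uniform Hölder estimate, blow-up or limit of solutions. It also gives explicit thresholds in terms of one constant of the Neumann heat kernel.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded, connected, smooth domain. Let $d,D,\omega,k,\lambda,\mu>0$ satisfy $\lambda k>\mu\omega$, and let $\beta\ge0$. These are the standing assumptions for the following model of Berestycki and Zilio [1, 2, 3]:

$$
\begin{cases}
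-d\Delta w_i=\Big(-\omega+ku-\beta\sum_{j\ne i}w_j\Big)w_i & \text{in }\Omega,\quad i=1,\dots,N,\\[2pt]
-D\Delta u=\Big(\lambda-\mu u-k\sum_{j}w_j\Big)u & \text{in }\Omega,\\[2pt]
\partial_\nu w_i=\partial_\nu u=0 & \text{on }\partial\Omega .
\end{cases}
\tag{1}
$$

As in [3], $N$ counts the predator groups that are present. Thus a *solution* consists of nonnegative functions in $C^2(\overline\Omega)$ with $w_i\not\equiv0$ for every $i$. We take $N\ge1$; the trivial case $N=0$ is covered in Section 5. Put

$$
w_*=\frac{\lambda k-\mu\omega}{\mu\beta(N-1)+k^2N},\qquad
u_*=\frac{\lambda\beta(N-1)+\omega kN}{\mu\beta(N-1)+k^2N}.
$$

**Theorem.** *Let $K=K(\Omega,\delta)\ge1$ be the constant of Lemma 1 below for $\delta=d\mu/(\lambda k)$. Suppose that*

$$
\beta\le\bar\beta:=\frac{2k\omega}{\lambda K^3}
\qquad\text{or}\qquad
N\ge\bar N:=6K^4 .
$$

*Then every solution of (1) is constant. More precisely:*

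1. *If $\beta>0$, the only solution is $w_1=\dots=w_N=w_*$, $u=u_*$.*
2. *If $\beta=0$, the solutions are the positive constants with $\sum_i w_i=Nw_*$ and $u=u_*$.*
3. *These solutions are strongly unstable, meaning that the linearized evolution has an eigenvalue with positive real part, if and only if $N\ge2$ and $\beta>0$.*

### Previous results

With unspecified thresholds $\bar\beta$ and $\bar N$, this is the main theorem of Berestycki and Zilio [3, Theorems 1.1 and 6.1]. At $\beta=0$, the uniqueness assertion of their Theorem 1.1 must be read as in item 2; see [3, Lemma 3.2]. They had earlier treated $N=2$ with $\beta$ small in [1].

To my knowledge, the proof in [3] is the only one in the literature. It relies on two results of the companion paper [2]:

- a Hölder estimate uniform in both $\beta$ and $N$, proved by blow-up and Liouville theorems [2, Theorem 1.1];
- a description of the solutions for large $\beta$, obtained from the analysis of segregated limits [2, Theorem 1.5].

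Compactness arguments, separate for the two regimes, then show that solutions are close to constants [3, Sections 4 and 5]. A further compactness argument shows that the $w_i$ coincide. Finally, a classical Lyapunov identity settles the resulting two-species system.

### What is new

We replace everything before that last classical step, including both results from [2], by the elementary Proposition 2. After rescaling, let $m$ be the least of the mean values of the predator densities. The proposition states that

$$
(N-K)\,m\le1\quad\text{always},
\qquad
K^3m\,(1+KNm)\ge1\quad\text{unless the densities all coincide}.
$$

The first inequality comes from Cauchy–Schwarz. For the second, we touch the total density from below with a multiple of the component of least mean. We then apply a linear weak Harnack inequality to $Z/(1+Z)$, where $Z$ is the gap between the two. This needs no a priori upper bound on the rescaled densities, so strong competition requires no separate analysis.

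The formulas for the thresholds are also new. They give estimates of the kind requested in [3, Open problem 1] and do not depend on $D$. We do not claim that they are sharp.

Two ideas are taken from earlier work. Our use of Green's formula in Step 1 of Proposition 2 is a variant of the non-ordering argument in [3, Lemma 4.3]. The Lyapunov identity in Section 4.3 goes back to Volterra; see Mimura [7] and [3, Lemma 3.1]. Both arguments are given in full. The only outside tools in the proof of the Theorem are the maximum principle and the continuity and positivity of the Neumann heat kernel.

## 2. Linear preliminaries

Write $\langle f\rangle=|\Omega|^{-1}\int_\Omega f$. Maxima and minima are taken over $\overline\Omega$. Let

$$X=\{f\in C^2(\overline\Omega):\ \partial_\nu f=0\text{ on }\partial\Omega\}.$$

If $f\in X$ attains its maximum at $x_0$, then $\Delta f(x_0)\le0$. This holds for $x_0\in\partial\Omega$ too. Indeed, the boundary condition gives $\nabla f(x_0)=0$, so the Hessian is nonpositive on inward directions, and hence on all directions.

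The next lemma is a standard form of the mean value and weak Harnack inequalities.

**Lemma 1.** *For each $\delta>0$ there is $K=K(\Omega,\delta)\ge1$ such that, for every nonnegative $f\in X$:*

- *(a) if $-\delta\Delta f\le f$, then $\max f\le K\langle f\rangle$;*
- *(b) if $\delta\Delta f\le f$, then $\langle f\rangle\le K\min f$.*

*Proof.* The Neumann solution of $\partial_tU=\delta\Delta U$ with initial value $f$ is $U(x,t)=\langle p_t(x,\cdot)f\rangle$. Here $p_t$ is the heat kernel, normalized to have mean $1$ in each variable. For $t>0$ it is continuous and strictly positive on $\overline\Omega\times\overline\Omega$ (see [4, 5]). Fix any $t>0$ and set

$$K=e^t\max\{\max p_t,\ 1/\min p_t\}.$$

In case (a), $e^{-t}f$ is a subsolution of the heat equation, so $e^{-t}f\le U(\cdot,t)\le(\max p_t)\langle f\rangle$. In case (b), $e^{t}f$ is a supersolution, so $e^tf\ge U(\cdot,t)\ge(\min p_t)\langle f\rangle$. ∎

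## 3. Two inequalities for competing species

In this section the prey is replaced by a given growth rate $r$.

**Proposition 2.** *Let $r\in C(\overline\Omega)$ satisfy $\max r\le1$ and $\max r-\min r\le1$. Let $v_1,\dots,v_N\in X$ be positive on $\overline\Omega$ and solve*

$$
-\delta\Delta v_i=(r-S+v_i)\,v_i,\qquad S=\sum_{j=1}^Nv_j .
\tag{2}
$$

*Put $m=\min_i\langle v_i\rangle$. Then:*

- *(i) $(N-K)\,m\le1$;*
- *(ii) if the functions $v_i$ are not all equal, then $K^3m\,(1+KNm)\ge1$.*

*Proof.* Since $-\delta\Delta v_i\le v_i$, Lemma 1(a) gives

$$
v_i\le K\langle v_i\rangle,\qquad\text{and hence}\qquad S\le K\langle S\rangle .
\tag{3}
$$

**Proof of (i).** Let $f_i=v_i/\langle v_i\rangle$. Then $\langle f_i\rangle=1$ and $mf_i\le v_i$, and (3) gives $\langle f_i^2\rangle\le K$. Averaging (2) and dividing by $\langle v_i\rangle$, we get

$$
m\sum_{j\ne i}\langle f_if_j\rangle\le\sum_{j\ne i}\langle f_iv_j\rangle=\langle rf_i\rangle\le1 .
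$$

By Cauchy–Schwarz,

$$
N^2=\Big\langle\sum_if_i\Big\rangle^2\le\sum_{i,j}\langle f_if_j\rangle\le N\Big(K+\frac1m\Big),
$$

which is (i).

**Proof of (ii).** Let $v$ be one of the $v_i$ with $\langle v\rangle=m$. Define

$$
s=\min\frac Sv\ge1,\qquad Z=S-sv,\qquad Q=\sum_i(v_i-v)^2 .
$$

Then $\min Z=0$, and $Q\not\equiv0$ by hypothesis. From (2),

$$-\delta\Delta Z=(r-S)Z+\sum_iv_i^2-sv^2 .$$

Substituting $\sum_iv_i^2=Q+2v(Z+sv)-Nv^2$, we obtain

$$
-\delta\Delta Z=(r-S+2v)\,Z+Q-(N-s)\,v^2 .
\tag{4}
$$

*Step 1: $s<N$.* Multiply (4) by $v$ and the equation of $v$ by $Z$, subtract, and average. Green's formula gives

$$
(N-s)\langle v^3\rangle=\langle v^2Z\rangle+\langle vQ\rangle>0 .
$$

*Step 2: a differential inequality for $Z$.* At a maximum point $x_0$ of $v$, equation (2) gives $S(x_0)-v(x_0)\le r(x_0)$. Hence, everywhere in $\overline\Omega$,

$$
(s-1)v\le(s-1)v(x_0)\le S(x_0)-v(x_0)\le r(x_0)\le r+1 .
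$$

It follows that

$$r-S+2v\ \ge\ r-(s-1)v-Z\ \ge\ -(1+Z).$$

Insert this in (4), drop $Q\ge0$, and use $v\le Km$ from (3). The result is

$$
\delta\Delta Z\le(1+Z)Z+\varepsilon,\qquad \varepsilon:=(N-s)K^2m^2>0 .
\tag{5}
$$

*Step 3: the weak Harnack inequality.* Let $g=Z/(1+Z)\in X$. By (5),

$$
\delta\Delta g=\frac{\delta\Delta Z}{(1+Z)^2}-\frac{2\delta|\nabla Z|^2}{(1+Z)^3}\le g+\varepsilon .
$$

So Lemma 1(b) applies to $g+\varepsilon$, whose minimum is $\varepsilon$, and gives $\langle g\rangle\le K\varepsilon$. On the other hand, $Z\le S\le K\langle S\rangle$ by (3). Therefore

$$
(N-s)K^3m^2=K\varepsilon\ \ge\ \langle g\rangle\ \ge\ \frac{\langle S\rangle-sm}{1+K\langle S\rangle}\ \ge\ \frac{(N-s)\,m}{1+KNm}.
$$

The last inequality holds because $\langle S\rangle\ge Nm$ and $y\mapsto(y-sm)/(1+Ky)$ is increasing for $y\ge0$. Dividing by $(N-s)m>0$ proves (ii). ∎

## 4. Proof of the Theorem

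Take a solution of (1) and let $H=\sum_iw_i$.

### 4.1. Elementary bounds

Evaluating the prey equation at a maximum point of $u$ gives $u\le\lambda/\mu$. Averaging the equations in (1) gives

$$
0<\omega\langle H\rangle\le k\langle uH\rangle=\langle u(\lambda-\mu u)\rangle\le\frac{\lambda^2}{4\mu}.
\tag{6}
$$

In particular $u\not\equiv0$. By the strong maximum principle and Hopf's lemma, $u$ and all the $w_i$ are positive on $\overline\Omega$.

### 4.2. If $\beta>0$, the predator densities coincide

Set

$$
\delta=\frac{d\mu}{\lambda k},\qquad
v_i=\frac{\beta\mu}{\lambda k}\,w_i,\qquad
r=\frac{\mu u}{\lambda}-\frac{\mu\omega}{\lambda k}.
$$

Then (2) holds. Since $0\le\mu u/\lambda\le1$, the function $r$ satisfies the hypotheses of Proposition 2.

If $N\ge6K^4$, then $N-K>N/2$, so part (i) gives $Nm<2$. Hence

$$K^3m\,(1+KNm)<K^3\cdot\frac2N\cdot3K\le1 .$$

If $\beta\le\bar\beta$, then (6) gives $Nm\le\langle S\rangle\le\beta\lambda/(4k\omega)\le1/(2K^3)$. Hence

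$$K^3m\,(1+KNm)\le\frac12\cdot\frac32<1 .$$

In either case, part (ii) forces $w_1=\dots=w_N$.

### 4.3. The solution is constant

Let $\sigma=\beta(N-1)/N$ and $h=Nw_*>0$. Summing the predator equations gives

$$-d\Delta H=(ku-\omega-\sigma H)H .$$

This is immediate if $\beta=0$, and it follows from Section 4.2 if $\beta>0$. The definitions of $w_*$ and $u_*$ give $ku_*-\omega=\sigma h$ and $\lambda-\mu u_*=kh$. Thus

$$
\begin{aligned}
-d\Delta H&=\big[k(u-u_*)-\sigma(H-h)\big]H,\\
-D\Delta u&=\big[-\mu(u-u_*)-k(H-h)\big]u .
\end{aligned}
\tag{7}
$$

Multiply these equations by $1-h/H$ and $1-u_*/u$ respectively, add, and integrate by parts. The cross terms cancel, leaving

$$
dh\Big\langle\frac{|\nabla H|^2}{H^2}\Big\rangle
+Du_*\Big\langle\frac{|\nabla u|^2}{u^2}\Big\rangle
+\sigma\big\langle(H-h)^2\big\rangle+\mu\big\langle(u-u_*)^2\big\rangle=0 .
$$

Hence $u=u_*$, and the second equation in (7) gives $H=h$.

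If $\beta>0$, then $w_i=H/N=w_*$. If $\beta=0$, then $u_*=\omega/k$, so each $w_i$ is harmonic with zero Neumann data and is therefore constant. Conversely, the constants listed in the Theorem solve (1). This proves items 1 and 2.

### 4.4. Stability

At a positive constant solution, the eigenvalue problem for the linearized evolution is

$$
\Lambda\phi_i=d\Delta\phi_i+w_i\Big(k\psi-\beta\sum_{j\ne i}\phi_j\Big),\qquad
\Lambda\psi=D\Delta\psi-u\Big(\mu\psi+k\sum_j\phi_j\Big),
\tag{8}
$$

with Neumann conditions.

If $N\ge2$ and $\beta>0$, then $\phi=(1,-1,0,\dots,0)$, $\psi=0$ is an eigenfunction with $\Lambda=\beta w_*>0$.

If $N=1$ or $\beta=0$, the term containing $\beta$ vanishes. Multiply the equations in (8) by $\overline{\phi_i}/w_i$ and $\overline\psi/u$ respectively, add, average, and take real parts:

$$
(\operatorname{Re}\Lambda)\Big\langle\sum_i\frac{|\phi_i|^2}{w_i}+\frac{|\psi|^2}{u}\Big\rangle
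=-\Big\langle d\sum_i\frac{|\nabla\phi_i|^2}{w_i}+D\frac{|\nabla\psi|^2}{u}+\mu|\psi|^2\Big\rangle .
$$

Thus $\operatorname{Re}\Lambda\le0$, which proves item 3.

Moreover, if $\operatorname{Re}\Lambda=0$, then $\psi=0$ and the $\phi_i$ are constant, so (8) gives $\Lambda=0$ and $\sum_i\phi_i=0$. For $N=1$ this is impossible, and the solution is strictly linearly stable. For $\beta=0$ and $N\ge2$, the neutral eigenfunctions are exactly the directions tangent to the simplex of solutions in item 2. ∎

## 5. Remarks

**No predators.** If $N=0$, then $0\le u\le\lambda/\mu$ and $\langle u(\lambda-\mu u)\rangle=0$. So $u\equiv0$ or $u\equiv\lambda/\mu$. The first state is invaded by prey at rate $\lambda>0$, and the second by predators at rate $\lambda k/\mu-\omega>0$.

**Convex domains.** Suppose that $\Omega$ is convex, with diameter $\ell$. The Li–Yau Harnack inequality [6] implies that every positive Neumann solution of $\partial_tU=\delta\Delta U$ on $\Omega\times(0,\infty)$ satisfies

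$$U(x,t)\le2^{n/2}e^{\ell^2/(4\delta t)}\,U(x',2t)\qquad\text{for all }x,x'\in\overline\Omega,\ t>0 .$$

Apply this to $U(x,t)=p_t(x,y)$. Averaging in $x'$ gives $\max p_t\le2^{n/2}e^{\ell^2/(4\delta t)}$. Averaging in $x$, with $t/2$ in place of $t$, gives $1/\min p_t\le2^{n/2}e^{\ell^2/(2\delta t)}$. Choosing $t=\ell/\sqrt{2\delta}$ in the proof of Lemma 1, we find that the Theorem holds with

$$
K=2^{n/2}\exp\Big(\ell\sqrt{\frac{2\lambda k}{d\mu}}\Big).
$$

## References

Statement numbers in [2] and [3] refer to the arXiv versions.

[1] H. Berestycki and A. Zilio, *Predators-prey models with competition, Part I: existence, bifurcation and qualitative properties*, arXiv:1712.01891.

[2] H. Berestycki and A. Zilio, *Predator-prey models with competition, Part II: uniform regularity estimates*, arXiv:1903.11556.

[3] H. Berestycki and A. Zilio, *Predator-prey models with competition, Part III: classification of stationary solutions*, Discrete Contin. Dyn. Syst. **39** (2019), 7141–7162; arXiv:1901.02820.

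[4] M. Choulli and L. Kayser, *Gaussian lower bound for the Neumann Green function of a general parabolic operator*, Positivity **19** (2015); arXiv:1301.2906.

[5] S. Itô, *Diffusion Equations*, Translations of Mathematical Monographs 114, American Mathematical Society, 1992.

[6] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. **156** (1986), 153–201.

[7] M. Mimura, *Asymptotic behaviors of a parabolic system related to a planktonic prey and predator model*, SIAM J. Appl. Math. **37** (1979), 499–512.
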